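# Sliding the seam: a short proof that the Atiyah–Floer isomorphism commutes with cobordism maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wuebben recently proved that, over $\mathbb F_2$, the Daemi–Fukaya–Lipyanskiy isomorphism intertwines the cobordism maps of framed instanton homology with maps defined by holomorphic curves. His proof rests on an adiabatic limit and on an excision theorem for the mixed equation. We prove the same theorem with neither. The only new analytic step glues a constant solution along a nondegenerate neck.

## 1. Introduction

All Floer groups have coefficients in $\mathbb F_2$.

Let $M$ be a closed connected oriented three-manifold. A presentation $p$ of $M$, that is, a Heegaard splitting with auxiliary data, determines two Lagrangians in a moduli space of flat $\mathrm{SO}(3)$ connections. Daemi, Fukaya and Lipyanskiy [DFL2] constructed an isomorphism
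$$N_p\colon I^\#(M)\to HF(M,p)$$
from framed instanton homology to the Floer homology of these Lagrangians. It counts solutions of Lipyanskiy's mixed equation [Li, DFL1].

Let $\mathbf B$ be the category of such manifolds equipped with a parametrized ball. A morphism is a connected cobordism with a framed arc joining the balls and an $\mathrm{SO}(3)$ bundle trivialized over the ends and the arc. By [KM, §5], $I^\#$ is a functor on $\mathbf B$. Wuebben [W] assigns to each admissible decomposition $d$ of a morphism a map $S_d$, defined by holomorphic curves alone. We recall the definitions in §6. His main theorem is the following.

**Theorem 1** ([W, Theorem A]). *For every morphism $W\colon M_0\to M_1$ of $\mathbf B$, all admissible presentations $p_0,p_1$ and every admissible decomposition $d$,*
$$N_{p_1}\circ I^\#(W)=S_d\circ N_{p_0}.$$
*Consequently $S_d$ depends only on $W,p_0,p_1$, and the groups $HF(M,p)$ form a transitive system. The maps $S_d$ define a functor on $\mathbf B$, and $N$ is a natural isomorphism from $I^\#$ to this functor. The same holds in the homotopy category of finite complexes.*

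To our knowledge, the proof in [W] is the only earlier one. It rests on two analytic theorems. One is an adiabatic limit in which a compression body collapses to its Lagrangian [W, Theorem B, §§6–8]. The other is excision along a torus for the mixed equation [W, Theorem C, §10].

**What is new.** We prove Theorem 1 without either of these, using two observations.

1. The domain of $N$ is a strip divided by a seam into a gauge part and a symplectic part. A handle map is multiplication by a distinguished generator $q$, which sits at a corner on the boundary of the strip. Naturality says that the end of the seam can be slid past this corner. At the moment of crossing, the seam runs into the corner. The resulting end is nondegenerate, and for index reasons nothing breaks off there. This gives Theorem 6, which replaces the adiabatic limit.

2. Excision arises in [W] because two compression bodies are glued along their torus boundaries. We keep them disjoint and add a copy of $I\times T^2$ to the middle body. The required tensor product decomposition is then a disjoint union of moduli spaces.

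**Credit.** The free ends used below are the Y-ends of Lekili and Lipyanskiy [LL], as in [DFL2]. Floer theory for a three-manifold paired with a Lagrangian was studied in [F, SW, Li]. Theorem 6 is modelled on a special case of the representability theorem announced by Fukaya [F] in a different analytic setting. From [W] we take the use of top generators, the form of the one-handle formula, and the idea of deducing duality from its trivial case. We use the definitions of [W], but none of its results.

## 2. The mixed equation

### 2.1. Bodies

Let $\Sigma$ be a closed oriented Riemannian surface, possibly disconnected, with the $\mathrm{SO}(3)$ bundle that is nontrivial on every component. Let $(\mathsf M,\Omega)$ be its space of flat connections modulo determinant-one gauge transformations. This is a closed, simply connected symplectic manifold, and a torus component of $\Sigma$ contributes a one-point factor. On spheres, $c_1=[\Omega]/\pi^2$ and its values are even [DFL2, §2]. Orientation conventions are those of [DFL2].

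A *body* $Y$ is a compact oriented three-manifold with boundary $\Sigma$ and no closed components. It carries an extension of the bundle, a metric that is a product near $\Sigma$, and a holonomy perturbation $h$ supported in the interior, called the *primary datum*. We impose two conditions.

- At each solution of $F_B+*\nabla h(B)=0$, the complex
$$\Omega^0\xrightarrow{d_B}\Omega^1\xrightarrow{d_B+*\operatorname{Hess}h}\Omega^2\xrightarrow{d_B}\Omega^3\tag{1}$$
has cohomology only in degree one.
- Restriction embeds the space of solutions as a connected, simply connected Lagrangian $L(Y)\subset\mathsf M$.

The compression bodies of §6 satisfy these conditions for $h=0$ [DFL2, Proposition 2.21]. Their primary data are by definition small enough to preserve them. A disjoint union of bodies is a body. We write $L_i=L(Y_i)$.

### 2.2. Domains

Let $w$ be a word in the letters $Y_i$ and $L_i$ in which the bodies occur consecutively. The domain $\langle w\rangle$ is a disc with boundary punctures, whose edges are labelled in order by the letters of $w$. If both kinds of letter occur, an arc called the *seam* joins the two punctures where the kind changes. It divides the disc into a gauge region $\Delta_G$ and a symplectic region $\Delta_S$. Let $X$ be the four-manifold obtained from $\Delta_G\times\Sigma$ by attaching $\mathbb R\times Y_i$ along each edge labelled $Y_i$.

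There are four kinds of end.

| End | Adjacent labels | Stationary solutions |
|---|---|---|
| gauge | $Y_i,\ Y_j$ | $L_i\cap L_j$ |
| strip | $L_i,\ L_j$ | $L_i\cap L_j$ |
| hybrid | $Y_i,\ L_j$ with $i\ne j$ | $L_i\cap L_j$ |
| free | $Y_i,\ L_i$ | $L_i$ |

In the first three cases we assume $L_i\pitchfork L_j$. The end between the last and first letters is the output, and the other non-free ends are inputs. Free ends are called mixed ends in [DFL2, W]. Limits at free ends are unconstrained, and we never glue along them.

A *configuration* is a connection $A$ on $X$ and a map $u\colon\Delta_S\to\mathsf M$, asymptotic to stationary solutions at the ends. The map $u$ sends each Lagrangian edge to its label. Over each point of the seam, $A$ is flat on the fibre $\Sigma$ and represents the value of $u$.

We divide by the bundle automorphisms that lift to determinant one over every body. Their obstruction classes in $H^1(X;\mathbb F_2)$ are the *allowed lifting classes*. This group acts freely, since flat connections on $\Sigma$ are irreducible.

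The *data* on a domain are the following.

- A metric on the disc that is a product near the seam, near the gauge edges and on the ends.
- A domain-dependent compatible almost complex structure $J$. It is the Hodge structure near the seam and on free and hybrid ends, and is translation invariant on strip ends.
- On each gauge end, a small holonomy perturbation $f$ that vanishes near the critical points, switched on by a cutoff $\chi$.
- A bounded perturbation $\eta$ with compact support away from the seam. It consists of gauge-equivariant holonomy terms on $X$ and an inhomogeneous term on $\Delta_S$.

We choose $f$ and $J$ on the gauge and strip ends so that the usual Floer trajectories are regular. No regularity is required of trajectories on hybrid ends. With $\hat F=F_A+*_3\nabla h$, the equations are
$$(\hat F+\chi\,{*_3}\nabla f)^+=\eta,\qquad\bar\partial_Ju=\eta.$$
Write $D$ for the gauge-fixed linearization and $\operatorname{ind}$ for its index. The *energy* of a configuration is
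$$e=\frac1{\pi^2}\int_X\operatorname{tr}(\hat F\wedge\hat F)+\frac2{\pi^2}\int_{\Delta_S}u^*\Omega.$$
It is a deformation invariant. For a solution, $\pi^2e$ equals the nonnegative analytic energy up to an error $O(\sup|f|+\sup\|\eta\|_{L^2}^2)$.

### 2.3. Results used

Each of the following statements is either local or concerns a single end.

**(A1) Compactness** [DFL1, Theorems 1–4], [DFL2, §5]. Solutions are smooth up to gauge. A sequence of solutions of bounded energy has a subsequence converging modulo gauge to a solution, away from finitely many points and finitely many fibres over the seam. Where no energy is lost, the convergence is smooth.

**(A2) Elliptic estimates** [DFL1, Theorem 5]. Consider a cylinder whose cross-section is $Y$ joined to an interval ending on an arbitrary Lagrangian $L$. For $I'\Subset I$, both $D$ and its adjoint satisfy
$$\|z\|_{L^2_l(I')}\le C\big(\|Dz\|_{L^2_{l-1}(I)}+\|z\|_{L^2(I)}\big),$$
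and weak solutions are strong. The term $\operatorname{Hess}h$ is bounded and symmetric, so it does not affect this.

**(A3) Free ends and charts** [DFL2, §4 and Proposition 5.29]. On a free end, solutions of small energy converge exponentially, with uniform constants. Fredholm theory and Coulomb slices are available there in exponentially weighted spaces extended by $TL(Y)$.

The nonlinear seam condition is straightened by a chart, which we use only on small $L^2_l$ balls with $l\ge3$. It is built fibrewise from maps $v+d_\alpha\xi\mapsto\exp(\xi)\cdot\sigma_\alpha(v)$ taking closed forms to flat connections. Here $v$ is harmonic and $\sigma_\alpha(v)$ represents $\exp_{[\alpha]}v$. Since the construction is fibrewise, the derivatives of the chart and its inverse on a unit band are bounded in terms of the $C^k$ norms of its centre on that band.

**(A4) Gauge and strip ends** [Do, Chapters 3–5], [KM, §§3, 5], [Oh], [WW]. Regular end data exist, with $f$ arbitrarily small. Solutions of small energy on such an end decay exponentially, with uniform constants. The index is additive under gluing. A regular broken solution, also in a one-parameter family, has the usual gluing neighbourhood of regular solutions. A seam elsewhere in the domain does not affect these arguments, and they are used in this way in [DFL2, Proposition 3.26].

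### 2.4. Hybrid ends

At a stationary solution on a cylinder as in (A2), we have $D=\partial_t+\mathfrak D$. Green's formula shows that $\mathfrak D$ is symmetric. Applying (A2) to $t$-independent fields shows that it is self-adjoint with discrete spectrum.

A kernel element $(\varphi,b,v)$ has $v$ constant, $d_B^*b=0$, and $(*d_B+\operatorname{Hess}h)b+d_B\varphi=0$. The two summands are orthogonal, because $b$ is closed on $\Sigma$. So $\varphi=0$, and $b$ is the harmonic representative of $v$. Hence $\ker\mathfrak D=TL(Y)\cap TL$, which is zero on a hybrid end.

On hybrid ends and necks we use the norm
$$\|z\|=\sup_n\|z\|_{L^2_l([n,n+1])}.\tag{2}$$
On an infinite end we require these local norms to tend to zero.

The operator $\partial_t+\mathfrak D$ is invertible on $L^2$ with every weight $\exp(\delta t)$, for $|\delta|$ small. So a source in the $n$th unit band has a solution of size $O(\exp(-\delta|n-n'|))$ on the $n'$th band. Summing over $n$ shows that the operator is invertible in the norm (2). The same applies to the Neumann Laplacian $d^*d$ on $\mathbb R\times Y$. The usual parametrix arguments now give Coulomb slices, the Fredholm property and additivity of the index.

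We shall also use the following observation.

> **(P)** A solution of sufficiently small energy on a hybrid cylinder of any length is gauge equivalent, away from the two end bands, to one that is arbitrarily close to a stationary solution in the norm (2).

Indeed, by (A1) it is smoothly close to a stationary solution on each band of length two, in some gauge. Stationary solutions are isolated, so the same one occurs on every band. Its stabilizer is trivial, so the transition functions between these gauges are close to $1$. Cutting off their logarithms patches the gauges.

In particular, finite-energy solutions lie in our function spaces.

## 3. Counting solutions

**Lemma 2.** *If two configurations on a domain have the same limits at all non-free ends, their pairs $(\operatorname{ind},e)$ differ by an element of $\mathbb Z\cdot(4,4)$.*

*Proof.* Deform $(A,u)$ and $(A',u')$ to be stationary far along all ends, with the same limits at the free ends too. Since $\mathsf M$ is simply connected, we can also arrange $u=u'$ on the seam: a homotopy of paths in $\mathsf M$ lifts to flat connections and extends over collars.

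Let $X_0$ be $X$ with its ends truncated. On each cut, and on each fibre over the seam, $A$ and $A'$ are related by a unique gauge transformation. These assemble to a bundle automorphism $g$ over $\partial X_0$. After one more deformation, $g$ identifies $A$ with $A'$ near $\partial X_0$.

Pass first from $(A,u)$ to $(A',u)$. By excision for the index and the Chern–Weil formula, both numbers change by $-2p_1(P_g)$, where $P_g$ is the bundle on the double of $X_0$ clutched by $g$. Now $p_1\equiv w_2^2\pmod 2$ and $p_1(P_{\rm id})=0$. The class $w_2(P_g)-w_2(P_{\rm id})$ is a Mayer–Vietoris coboundary, so its square is zero. Hence $p_1(P_g)$ is even.

Pass next to $(A',u')$. The Lagrangians are simply connected, so $u'$ is homotopic to the sum of $u$ and a sphere. Both numbers change by $2c_1$ of this sphere, which lies in $4\mathbb Z$. ∎

Consider a sequence of solutions of fixed index $n$. We allow the data to vary in a convergent sequence, or a neck to stretch. By Lemma 2 the energy is bounded, so a subsequence converges to a broken solution. The energies of its components sum to at most the original energy. By Lemma 2 again,
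$$n=\sum\operatorname{ind}(\text{components})+4k,\qquad k\ge0.\tag{3}$$
Here $k=0$ exactly when no energy is lost, either by bubbling or along a free end.

**Proposition 3.** *On a domain without hybrid ends, an arbitrarily small change of $\eta$ makes all solutions of index at most one regular. The count in index zero is a chain map. On homology it depends only on the word and the end data. Gluing along a gauge or strip end corresponds to composition.*

*Proof.* We follow the scheme of [DFL2, §6.2]. Fix a solution. On a fibre far along an end, its $\mathrm{SU}(2)$ holonomies over each component of $\Sigma$ do not all commute. They therefore span the quaternions, and their traceless parts span $\mathfrak{su}(2)$. Conjugate these loops to any interior point of $X$. All allowed lifting classes vanish on the loops, so they define equivariant holonomy terms.

Thus every smooth section of the target of the equations with compact support in the interior is the value of some $\eta$ at this solution. These perturbations therefore span the cokernel.

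Only finitely many energies occur in index at most one. At the lowest energy at which irregular solutions occur, they form a compact set. Otherwise they would converge to a limit whose main component has lower energy and is therefore regular. Then $k=0$ in (3), and nearby solutions would be regular by (A4). So finitely many perturbations and Sard's theorem deal with this energy level. The same compactness shows that lower levels stay regular. Induction proves the first claim, and the argument also works in one-parameter families.

By (3) and (A4), one-dimensional moduli spaces have only the usual broken ends. This gives the chain map property. Any two choices of data with the same ends are joined by a path, which gives a chain homotopy.

Composition follows from (3) and (A4), once we check the gauge groups. Stabilizers are trivial, so there is no gluing parameter. The allowed lifting classes form $H^1(\Gamma;\mathbb F_2)$, where $\Gamma$ is the incidence graph of the components of $\Sigma$ and of the bodies. The graph of an end is a subgraph of $\Gamma$. So every allowed class on an end extends over $X$, and gluing produces no new bundles; compare [KM, Proposition 5.4]. ∎

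Write $I(Y_0,Y_1)$ and $HF(L_0,L_1)$ for the Floer groups. The domains $\langle Y_0Y_1Y_2\rangle$ and $\langle L_0L_1L_2\rangle$ define products, both written $x\cdot y$. The domain $\langle L_0Y_0Y_1L_1\rangle$ is the special quintuple of [DFL2], and defines
$$N\colon I(Y_0,Y_1)\to HF(L_0,L_1).$$
Gluing in cylinders shows that these maps commute with continuation in $f$ and $J$.

For a transverse pair, consider the three domains
$$\langle L_1Y_1Y_2L_2\rangle,\qquad K_G=\langle Y_1Y_2L_2\rangle,\qquad K_S=\langle Y_1L_1L_2\rangle.$$
Each has one input. The input of $K_G$ is a gauge end and that of $K_S$ is a strip end. Both have the hybrid output $(Y_1,L_2)$. The next lemma extends [DFL2, Proposition 3.19].

**Lemma 4.** *On each of these domains, with $\eta=0$, the constant solution at any $x\in L_1\cap L_2$ is regular of index zero. For small $f$ and $\eta$, every solution has $e\ge0$. Those with $e=0$ consist of one solution near each constant, equal to it if $\eta=0$.*

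*Proof.* Put $\Lambda_i=T_xL_i$, so that $T_x\mathsf M=H^1(\Sigma)=\Lambda_1\oplus\Lambda_2$. Let $\mathbf d$ be the twisted de Rham differential on $X$, including the Hessian term of (1) over the edges. By Mayer–Vietoris, $H^2(X;\mathbf d)=0$, and $H^1(X;\mathbf d)$ is the intersection of the $\Lambda_i$ over the gauge edges.

A variation is a pair $z=(a,v)$ with $a\in\Omega^1(X)$ and $v\colon\Delta_S\to T_x\mathsf M$. It satisfies $v\in\Lambda_i$ on the edge $L_i$. On each fibre over the seam, $a$ is closed with class $v$. Put $\mathbf dz=(\mathbf da,dv)$. The linearized equation is $(\mathbf dz)^+=0$, where $+$ denotes the self-dual part on $X$ and the $(0,1)$ part on $\Delta_S$.

The integrand of $e$ defines a symmetric form $\beta$ with $\beta(\omega,\omega)=\|\omega^-\|^2-\|\omega^+\|^2$. If $z$ is bounded and $\mathbf dz$ decays exponentially, Stokes' theorem gives
$$\beta(\mathbf dz,\mathbf dz)=0.\tag{4}$$
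The two seam terms cancel, and the edge terms vanish because the $\Lambda_i$ are Lagrangian.

*Kernel.* By (4), a kernel element has $\mathbf dz=0$. Then $v$ is a constant in $\Lambda_1\cap\Lambda_2=0$, and $a$ is exact. Gauge fixing gives $a=0$.

*Cokernel.* The scalar Laplacian is invertible, so a cokernel element is a pair $\omega=\omega^+$ with $\beta(\omega,\mathbf dz')=0$ for all variations $z'$. It is smooth by (A2). On a free end it is asymptotic to an element of $\ker\mathfrak D$, which vanishes because $z'$ may have any limit in $\ker\mathfrak D$. So $\omega$ decays exponentially on all ends.

Testing in the interior shows that both components of $\omega$ are closed. Hence $\omega=(\mathbf da,dv)$ for some $a$ and $v$. Testing at the boundary gives three facts:

- $a$ is closed on the fibres over the seam;
- $[a]-v$ is constant along the seam;
- $v$ is constant modulo $\Lambda_i$ on the edge $L_i$.

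Normalize $v$ so that $[a]=v$ on the seam. Put $a$ in temporal gauge on the ends, so that $z=(a,v)$ is bounded. At a free end $(Y_i,L_i)$ the limit of $z$ is closed, so $v$ tends to an element of $\Lambda_i$. Thus $v\in\Lambda_i$ on the adjacent Lagrangian edge. The only remaining edge is $L_2$ in $K_S$. There we arrange $v\in\Lambda_2$ by adding to $z$ a constant from $H^1(X;\mathbf d)=\Lambda_1$.

Now $\omega=\mathbf dz$ for a bounded variation $z$, and (4) gives $\omega=0$.

*Small perturbations.* The possible energies form a discrete set, so $e\ge0$ for small $f$ and $\eta$. As $(f,\eta)\to0$, solutions with $e=0$ have analytic energy tending to zero. They converge in norm to constants, by (A1), (A3), (A4) and (P). The inverse function theorem finishes the proof. ∎

For $x,y\in L_1\cap L_2$, let $\Pi(x,y)\subset\mathbb Z\times\mathbb R$ be the coset of $\mathbb Z\cdot(4,4)$ containing the pairs $(\operatorname{ind},e)$ of strips from $x$ to $y$. We call its elements *classes*. Gluing to the constants of Lemma 4 shows that the same coset governs the three domains above, as well as gauge and hybrid cylinders. We have
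$$\Pi(x,y)+\Pi(y,z)=\Pi(x,z),\qquad\Pi(x,x)=\mathbb Z\cdot(4,4).$$

**Definition.** Given $q\in L_1\cap L_2$, let $d(y)$ be the least index of a class in $\Pi(q,y)$ with $e\ge0$. Thus $d(q)=0$. We call $q$ a *top generator* if $d(y)\ge3$ for all $y\ne q$.

**Corollary 5.** *The map $N$ is an isomorphism. A top generator $q$ is a cycle in both complexes, and $N[q]=[q]$.*

*Proof.* On $\Pi(x,y)$ we have $\operatorname{ind}-e=\mathfrak m(x)-\mathfrak m(y)$ for some real function $\mathfrak m$. Index-zero solutions with $e>0$ strictly increase $\mathfrak m$. By Lemma 4, $N$ is therefore unitriangular on chains. A class from $q$ with $e\ge0$ never has index one, and has index zero only if it is the zero class from $q$ to $q$. ∎

## 4. Sliding the seam

**Theorem 6.** *Let $Y_0,Y_1,Y_2$ be bodies with pairwise transverse Lagrangians, and let $q\in L_1\cap L_2$ be a top generator. Then*
$$N(x\cdot[q])=N(x)\cdot[q]\qquad\text{for all }x\in I(Y_0,Y_1).$$
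*The same holds for multiplication by a top generator on the left.*

*Proof.* The last statement is the mirror image of the first. Let
$$\mathcal T=\langle L_0Y_0Y_1L_2\rangle.$$
This domain has a gauge input $(Y_0,Y_1)$, a hybrid input $(Y_1,L_2)$, and a strip output $(L_0,L_2)$. Attach $K_G$ or $K_S$ to the hybrid input along a neck of length $R$. The results are
$$\mathcal T\cup_RK_G=\langle L_0Y_0Y_1Y_2L_2\rangle,\qquad\mathcal T\cup_RK_S=\langle L_0Y_0Y_1L_1L_2\rangle.$$
By Proposition 3, the first domain computes $N(x\cdot y)$ and the second computes $N(x)\cdot y$. We show that for $y=q$ both counts equal the count on $\mathcal T$.

Let $K$ be $K_G$ or $K_S$, with $\eta=0$ and $f$ as small as Lemma 4 requires. On $\mathcal T$ and on $\mathcal T\cup_RK$, call the input with indices $(1,2)$ the *corner*. The *weight* of a solution with limit $y$ at the corner is $\operatorname{ind}+d(y)$.

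**Step 1: nothing breaks at the corner.** Take a sequence of solutions of weight at most zero, with limit $y$ at the corner, converging to a broken solution. The domain is either fixed, or is $\mathcal T\cup_RK$ with $R\to\infty$. Let $V$ be the main component, which in the second case means the component on $\mathcal T$. Let $y'$ be its limit at the corner.

Let $(i,\varepsilon)\in\Pi(y,y')$ be the total class of the components that split off at the corner, including any component on $K$. By Lemma 4, $\varepsilon\ge0$, with equality only if all these components are constant. Let $j\ge0$ be the total index of the trajectories at the other ends. Then (3) and the definition of $d$ give
$$0\ \ge\ \operatorname{ind}V+\big(d(y)+i\big)+j+4k,\qquad d(y)+i\ge d(y')\ge0.$$
So $V$ has weight at most zero.

Suppose that $V$ is regular. Then all four terms are nonnegative, so they vanish. Since $q$ is a top generator, $y'=q$. A class of index zero in $\Pi(q,q)$ has energy zero, so $\varepsilon=0$. Therefore $V$ has index zero, $y=q$, no trajectory breaks off, no energy is lost, and any component on $K$ is constant.

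**Step 2: regular data on $\mathcal T$.** Run the induction on energy from Proposition 3 over the solutions of weight at most zero. Step 1 supplies the compactness. We obtain a compactly supported $\eta$ for which all these solutions are regular. They have index zero and limit $q$ at the corner, and by Step 1 there are finitely many. Denote this finite set by $\mathcal M$.

**Step 3: gluing the constant.** We claim that, for large $R$, the solutions of weight at most zero on $\mathcal T\cup_RK$ are regular, have index zero and limit $q$ at the corner, and correspond bijectively to $\mathcal M$.

Given $V\in\mathcal M$, use the chart at $q$ to cut it off to the constant at distance $R/3$ along the neck. Extend by the constant over $K$, and call the result $V_R$. Its error in the equations tends to zero in the norm (2).

The linearizations on $\mathcal T$ and on $K$ are invertible, by Step 2 and Lemma 4. Patch their inverses with cutoffs of slope $O(1/R)$. These cutoffs depend only on the neck coordinate, so they preserve the linear seam and boundary conditions. This bounds the inverse of $D$ at $V_R$ uniformly in $R$. The same argument applies to the Neumann Laplacian.

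The nonlinear terms of the equations, of the chart and of the gauge action are uniformly bounded on unit bands of the neck. The rest of the domain is independent of $R$. The inverse function theorem therefore gives $\rho>0$, independent of $R$, with two properties for large $R$.

- Every configuration within distance $\rho$ of $V_R$ can be put in Coulomb gauge.
- Exactly one gauge class of solutions lies within this distance. It is regular, and its distance from $V_R$ tends to zero.

Distinct elements of $\mathcal M$ give distinct solutions, because these converge to $V$ on compact subsets of $\mathcal T$.

Conversely, let $U_n$ be solutions of weight at most zero, with neck lengths $R_n\to\infty$. By Steps 1 and 2, a subsequence converges without energy loss to some $V\in\mathcal M$ and to the constant $q$ on $K$. Outside large compact subsets of the two pieces, the energy of $U_n$ is then arbitrarily small. So $U_n$ is close to $V_{R_n}$ on the neck by (P), and on the ends by (A3) and (A4). Patching gauges as in (P) gives $\|U_n-V_{R_n}\|\to0$. Hence $U_n$ is eventually the glued solution. This proves the claim.

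**Step 4: conclusion.** Fix a large $R$, and perturb the data on $\mathcal T\cup_RK$ as in Proposition 3. By Steps 1 and 3, index-zero solutions with input $q$ cannot degenerate as this perturbation tends to zero. So a small perturbation does not change their count. This count is the count of $\mathcal M$, both for $K_G$ and for $K_S$. ∎

## 5. Identifying top generators

Let $Z_r=\natural^r(S^1\times D^3)\,\natural\,(T^2\times D^2)$, with the bundle that is nontrivial on $T^2$. Suppose that $Y\cup-Y'=\partial Z_r$, and that the allowed lifting classes are generated by the dual of $T^2$. Counting instantons on $Z_r$, modulo determinant-one gauge transformations, gives a relative invariant $\theta\in I(Y,Y')$.

With zero primary data, the Chern–Simons functional on $\partial Z_r$ is Morse–Bott. Its critical set $Q=\mathrm{SU}(2)^r$ is the space of flat connections on $Z_r$. A *height function* is a primary perturbation that restricts on $Q$ to $\pm\sum_j(1-\frac12\operatorname{tr}b_j)$.

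We call the pair $(Y,Y')$ *standard* if its primary data are the endpoint of a path, parametrized by $0<s\le1$, with three properties.

- For small $s$, the data are $s$ times a height function.
- The Lagrangians are transverse for all $s$. Thus the generators continue the $2^r$ critical points of the height function.
- The classes between generators that continue paths in $Q$ have $|e|<4$.

If $L$ and $L'$ are exact graphs over a common Lagrangian, the *continuation element* $c\in HF(L,L')$ counts discs with one output and boundary condition moving from $L$ to $L'$ through graphs. It is invertible, and multiplication by it is the continuation map. Continuation elements compose to continuation elements.

**Proposition 7.** *A standard pair has a top generator $q$, namely the generator of maximal Morse index, and $\theta=[q]$. If $Y$ and $Y'$ differ only in their primary data, and the path consists of exact graphs over the unperturbed Lagrangian, then also $c=[q]$.*

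*Proof.* Let $m$ be the Morse index of the function induced on $Q$ by the perturbed functional. It takes values in $3\mathbb Z$ and has a unique maximum $q$. For small $s$, the spectral flow along a path in $Q$ from $x$ to $y$ is $m(x)-m(y)$. The continued class keeps this index, and has $|e|\le4-\epsilon$ for some $\epsilon>0$ independent of $s$. Hence
$$\text{every class in }\Pi(q,y)\text{ with }e>-\epsilon\text{ has index at least }m(q)-m(y).\tag{5}$$
So $q$ is a top generator for every $s$.

The class $\theta$ is nonzero. Indeed, cancelling two-handles turn $Z_r$ into $T^2\times D^2$, whose only index-zero instanton is its regular flat connection. The class $c$ is nonzero because it is invertible and $HF(L,L')\cong I(Y,Y')\ne0$. Both classes are preserved by continuation in $s$. It therefore suffices to show that each is a multiple of $[q]$.

*Small $s$.* There is a reference configuration with output $q$ and energy $O(s)$. For $\theta$ it is a flat connection on $Z_r$, adjusted on the end to have limit $q$. For $c$ it is the constant disc.

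At $s=0$, its index on exponentially decaying fields is zero. This is immediate for the disc. For $Z_r$ the twisted $H^2$ vanishes, so the Atiyah–Patodi–Singer formula [APS] gives
$$-\tfrac32\chi(Z_r)-\tfrac12\dim Q=\tfrac32r-\tfrac32r=0.$$
Turning on a small $s$ preserves this weighted index, and removing the weight can only increase it. So the reference has nonnegative index.

Take the regularizing perturbations small. Lemma 2 holds here with the same proof. A solution counted by $\theta$ or $c$, with output $y$, then differs from the reference by a class in $\Pi(q,y)$ with $e>-\epsilon$ and index at most zero. By (5), $y=q$.

*General $s$.* Divide the rest of the path into short intervals, and consider a continuation solution over one of them. Move its outgoing limit back along its branch of generators. This preserves its index and gives a class with $e>-\epsilon$, provided the interval is short and the regularizing perturbations are small. By (5), continuation sends $q$ to a multiple of $q$. ∎

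## 6. Proof of Theorem 1

### 6.1. Presentations and decompositions

A presentation $p$ of $M$ starts from a Heegaard splitting $H_0\cup H_1$ whose surface meets the ball in its equatorial disc. It specifies metrics and primary data on the bodies
$$Y_i=H_i\,\natural\,(I\times T^2),$$
with $L_0\pitchfork L_1$, and regular data defining $N_p$. The surface $\Sigma$ has two components, one of which is $T^2$. We have $Y_0\cup-Y_1=M^\#:=M\#T^3$. Our gauge group is the framed one, so $I(Y_0,Y_1)=I^\#(M)$, and $HF(M,p)=HF(L_0,L_1)$.

The map $I^\#(W)$ counts instantons on $W^\#$, the sum of $W$ with $I\times T^3$ along the arc. Its allowed lifting classes form the group $\mathbb Z/2$ dual to $I\times T^2$.

Of *admissibility* we use only the following, which is built into its definition [W, §11.6]. For a fixed splitting and metric there are reference bodies $Y_i^\circ$, namely the $Y_i$ with a small height function as primary datum. For every admissible $p$, the pairs $(Y_0^\circ,Y_0)$ and $(Y_1,Y_1^\circ)$ are standard, through paths of exact graphs. This is an open condition, so we may perturb the $Y_i^\circ$ to obtain any further transversality we need [DFL2, §2.3]. Write $p^\circ$ for the resulting presentation.

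An *admissible decomposition* factors a morphism into the five kinds of arrow treated below, and $S_d$ is the composite of their maps. The changes of presentation in [W, §12] are by definition words in these arrows. So it suffices to prove the identity for each arrow.

### 6.2. Transport

An isotopy or a change of trivialization acts on both Floer groups by pushing forward all data. It identifies the mixed moduli spaces, so it commutes with $N$.

### 6.3. Two-handles

Let $W$ be the trace of surgery on a framed link, and let $(H_0,H_1,H_2)$ be a subordinate Heegaard triple [OS, §4]. The link components are cores of distinct one-handles of $H_1$, and surgery on them gives $H_2$.

Let $Z$ be the trace of this surgery on $Y_1$. Each two-handle cancels a one-handle of $I\times Y_1$, so $Z\cong Z_r$ for some $r$. Moreover
$$W^\#=(I\times Y_0)\cup_{I\times\Sigma}Z.$$
This is the four-manifold of $\langle Y_0Y_1Y_2\rangle$ with its input $(Y_1,Y_2)$ filled by $Z$. Since $\Sigma$ has two components, the lifting classes vanishing on both $Y_0$ and $Z$ form the required group $\mathbb Z/2$.

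The bundle on $W$ is trivial over $I\times H_0$ and over the trace of surgery on $H_1$, since both have the homotopy type of a graph. Absorb the transition function into the bundle identification along $\partial Y_0=\Sigma$. This makes $L_0$ the twisted Lagrangian of [W, §9.1]. By the composition law, $I^\#(W)(x)=x\cdot\theta$.

In [W, §9], $Y_1$ is unperturbed and $Y_2$ carries a small height function, so $(Y_1,Y_2)$ is standard. Up to transport at the two ends, the symplectic map is defined to be $x\mapsto x\cdot[q]$. Proposition 7 and Theorem 6 give
$$N\big(I^\#(W)x\big)=N(x\cdot[q])=N(x)\cdot[q],$$
as required.

### 6.4. Continuation

Let $p$ be admissible, and let $q_0,q_1$ be the top generators of $(Y_0^\circ,Y_0)$ and $(Y_1,Y_1^\circ)$. Their fillings are the products $I\times Y_i$. By Proposition 7, continuation from $p$ to $p^\circ$ is therefore
$$x\mapsto[q_0]\cdot(x\cdot[q_1])\tag{6}$$
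in both the gauge and the symplectic theory. Two applications of Theorem 6 give
$$N_{p^\circ}\circ\mathrm{cont}_G=\mathrm{cont}_S\circ N_p.\tag{7}$$

Continuation between two admissible presentations with the same splitting and metric factors through a common $p^\circ$. So it also commutes with $N$. Changes of regularizing data were treated in §3.

### 6.5. One-handles

Let $W\colon M\to M^+$ consist of $k\ge0$ one-handles. Let $C$ be the compression body that adds $k$ handles to the higher-genus component of $\Sigma$. Put
$$\hat C=C\sqcup(I\times T^2),$$
a cobordism from $\Sigma$ to a surface $\Sigma^+$. The enlarged presentation $p^+$ has bodies $Y_i^+=Y_i\cup\hat C$, with small height functions as primary data. Put
$$\hat Y_i=(-Y_i)\sqcup Y_i^+.$$
Then $\hat Y_0$, $\hat C$ and $\hat Y_1$ are bodies with boundary $(-\Sigma)\sqcup\Sigma^+$. Their Lagrangians are $L_0\times L_0^+$, the correspondence $L_C$, and $L_1\times L_1^+$.

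The pairs $(\hat Y_0,\hat C)$ and $(\hat C,\hat Y_1)$ bound $I\times Y_i^+\cong Z_r$. In [W, §§10.1, 11.3] the primary data of $p$ are taken small relative to the heights, so that these pairs are standard. Let $q_0,q_1$ be their top generators. The symplectic one-handle map is defined as
$$\mathrm{Cup}=[q_0]\cdot[q_1]\ \in\ HF(M,p)^\vee\otimes HF(M^+,p^+).$$
At other admissible data it is conjugated by continuation maps, which are covered by §6.4.

Let $\bar p$ be the reflected presentation of $-M$. Its two Floer groups are dual to those of $p$. We claim that
$$\mathrm{Cup}=N_{p^+}\circ I^\#(W)\circ N_{\bar p}^\vee.\tag{8}$$

Let $\theta_0,\theta_1$ be the relative invariants of the two fillings. By Proposition 7, Theorem 6 and Corollary 5,
$$N(\theta_0\cdot\theta_1)=N(\theta_0)\cdot[q_1]=[q_0]\cdot[q_1]=\mathrm{Cup}.$$
The first $N$ here belongs to the pair $(\hat Y_0,\hat Y_1)$. With split data, its equations are the disjoint union of those for $\bar p$ and $p^+$. So this map is $N_{\bar p}\otimes N_{p^+}$.

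It remains to identify $\theta_0\cdot\theta_1$. The four-manifold of $\langle\hat Y_0\hat C\hat Y_1\rangle$ has three parts.

- The sheet with fibre $\Sigma$, together with the edges $Y_0$ and $Y_1$, is a collar of $M^\#$.
- The sheet with fibre $\Sigma^+$, together with the edges $Y_0^+$ and $Y_1^+$, is a collar of $(M^+)^\#$.
- Between them lies $I\times\hat C$, attached to the first collar along a neighbourhood $I\times\Sigma$ of the splitting surface.

Since $\hat C$ is a product with $k$ one-handles attached, the third part adds $k$ four-dimensional one-handles to the first collar. The new boundary is $Y_0^+\cup(I\times\Sigma^+)\cup-Y_1^+$. The two fillings $I\times Y_i^+$ complete its attachment to the second collar. Everything is a product over the torus summand, so the filled triangle is $W^\#$.

The two inputs give independent cycles in the incidence graph, so the composition law applies to both fillings. An allowed lifting class on the union is determined by its restriction to $(M^+)^\#$, and these classes form the required $\mathbb Z/2$. Hence $\theta_0\cdot\theta_1$ is $I^\#(W)$, regarded as an element of $I^\#(M)^\vee\otimes I^\#(M^+)$. This proves (8).

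Now let $p$ be any admissible presentation, and take $k=0$ and $p^+=p^\circ$. Then $L_C$ is the diagonal. Unfolding along the diagonal preserves indices and areas. It turns the two input pairs into the standard pairs of §6.4, so (8) applies. It also turns the triangle into the quadrilateral $\langle L_0^\circ L_0L_1L_1^\circ\rangle$. Thus $\mathrm{Cup}$ is the map (6), and (8) and (7) give
$$\mathrm{cont}_S=N_{p^\circ}\circ\mathrm{cont}_G\circ N_{\bar p}^\vee=\mathrm{cont}_S\circ N_p\circ N_{\bar p}^\vee.$$
Therefore
$$N_{\bar p}^\vee=N_p^{-1}.\tag{9}$$

For every $k$, formula (8) now reads $\mathrm{Cup}\circ N_p=N_{p^+}\circ I^\#(W)$.

### 6.6. Three-handles

A three-handle cobordism $W\colon M^+\to M$ is a one-handle cobordism $\overline W\colon-M\to-M^+$ read from the other end. Thus $I^\#(W)=I^\#(\overline W)^\vee$. The symplectic map $\mathrm{Cap}$ is defined as the transpose of the cup map of $\overline W$. Transposing (8) for $\overline W$ and applying (9) at $p^+$ gives
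$$\mathrm{Cap}=N_p\circ I^\#(W)\circ N_{p^+}^{-1}.$$

### 6.7. Conclusion

Composing these identities gives $N_{p_1}\circ I^\#(W)=S_d\circ N_{p_0}$.

Every morphism has an admissible decomposition. Choose a handle decomposition relative to the arc, with handles of indices $1$, $2$, $3$ in that order. The end trivializations extend over the one- and three-handles. The two-handles have a subordinate triple [OS, Lemma 4.5], and §6.3 covers any bundle on them, up to changes of trivialization at the ends.

Consecutive splittings are related by isotopies and stabilizations away from the ball, by the based Reidemeister–Singer theorem [JTZ, §2]. A stabilization is realized by a cancelling one-handle and two-handle attached in a ball. A destabilization is realized by a cancelling two-handle and three-handle. Metrics are changed by passing through a common stabilization, and the remaining data by continuation. All these words represent the identity morphism.

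Since $N$ is invertible, $S_d=N_{p_1}\circ I^\#(W)\circ N_{p_0}^{-1}$. This does not depend on $d$, and it respects composition and identities because $I^\#$ does. Identity morphisms give the transitive system, and $N$ descends to a natural isomorphism.

Finally, all these maps are induced by chain maps between finite complexes over a field. Two such chain maps that agree on homology are homotopic, which gives the statement in the homotopy category. ∎
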